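\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bR}{{\bf R}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cV}{{\cal V}}

\begin{document}

\title{Hubbard parameters in closed form for strongly interacting atoms in deep optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the scattering problem of two atoms in a deep optical lattice analytically, with all Bloch bands
included and without expanding in the scattering length. The on-site interaction $U$ that reproduces the exact
threshold amplitude, previously computed numerically, is obtained in closed form for cubic,
quasi-two-dimensional and quasi-one-dimensional lattices. It does not approach the interaction energy in a
harmonic well: $\hbar\omega/U$ contains a logarithm of the lattice depth and a series of poles with finite
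residues. For the cubic lattice we also derive the momentum dependence of the amplitude through second order in
the hopping, the superexchange, and a single band Hamiltonian that reproduces both the scattering states and the
energy of a bound pair.
\end{abstract}

\maketitle

An optical lattice simulates a Hubbard model only as accurately as the parameters of that model are known
\cite{jaksch,bloch}. The hopping follows from the band structure. The interaction is harder to determine, because
near a Feshbach resonance two colliding atoms populate infinitely many bands. The usual remedy for a deep lattice
is to replace each site by a harmonic well, where the two-body problem is solvable \cite{busch}. In this letter,
we carry out the deep lattice limit of the full two-body problem. We show that the harmonic well gives the correct
bound states but the wrong interaction between unbound atoms, and we derive the formulas that replace it.

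Deep lattices have been treated semiclassically \cite{fedichev} and with harmonic wells \cite{wells}. B\"uchler
\cite{buchler} solved the two-body problem in a cubic lattice numerically and fixed $U$ by the threshold
scattering amplitude. He found that this $U$ misses the bound state energy already at modest coupling. Later
numerical work addressed interband effects \cite{cui}, arbitrary total momentum and two-channel lattice models
\cite{wall}, and resonances with molecules in excited center of mass states \cite{resonances}. Adlong, Levinsen,
and Parish \cite{adlong} extended the matching of amplitudes to low dimensions, where $U$ again fails to describe
the bound states. Generalized single band models have been proposed \cite{duan}, with parameters fitted to
few-well spectra \cite{kestner,schneider}. Here, we obtain the interaction at fixed, arbitrarily strong coupling
in terms of explicit series, with an error that vanishes as the lattice becomes deep. This regime is delicate for
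the numerical matching, where $1/U$ is the difference of two exponentially large numbers.

We consider two atoms of mass $m$ in the lattice $\cV=V\sum_{j=1}^{D}\sin^2 kx_j$, with spacing $a=\pi/k$,
recoil energy $E_r=\hbar^2k^2/2m$, and on-site frequency $\hbar\omega=2\sqrt{VE_r}$. For $D<3$ the other
directions are harmonically confined, with fixed ratios $\omega_j/\omega$. The Hubbard model is
\begin{equation}
H_U=-\sum_{i,j,s}t_{ij}c^\dag_{is}c_{js}+U\sum_i n_{i\uparrow}n_{i\downarrow},
\label{hubbard}
\end{equation}
where the $t_{ij}$ reproduce the lowest band exactly and $t$ is the nearest neighbor hopping. Let
$E_\bK(\bq)$ be the energy of two atoms with quasi-momenta $\bK/2\pm\bq$, in units of $1/a$, with $E_0(0)=0$.
The model has the scattering amplitude $(1/U-G)^{-1}$. Here $G=\int d\bp\,\hat G(\bp)$ and
$\hat G=[E-E_\bK(\bp)+i0]^{-1}$, and $\int d\bp$ is the average over the Brillouin zone. Following
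Refs.~\cite{buchler,adlong}, we define $U$ through the exact amplitude $\lambda$ at $\bK=0$,
\begin{equation}
1/U=\lim_{\bq\to0}\,(1/\lambda+G).
\label{match}
\end{equation}
The result depends on the two dimensionless numbers
\begin{equation}
\alpha=\frac{\hbar\omega}{g\int|\psi_0|^4},\qquad L=\ln\frac{\hbar\omega}{E_r}+\gamma,
\end{equation}
with $g=4\pi\hbar^2a_s/m$, Euler's constant $\gamma$, and the lowest Bloch wave $\psi_0$ normalized in one cell.
In the cubic lattice $\alpha\simeq\sqrt{\pi/2}\,\ell/a_s$, where $\ell=\sqrt{\hbar/m\omega}$. We will show that
for $V/E_r\to\infty$ at fixed $\alpha$, away from the poles,
\begin{equation}
\frac{\hbar\omega}{U}=\alpha-b_0+L+\frac1D\sum_{n=2,4,\ldots}\frac{c_n^2}{b_n-\alpha}+o(1).
\label{main}
\end{equation}
The coefficients are $c_n=2^{n/2-1}\Gamma(n/2)/\sqrt{n!}$. For $D=3$, $b_0=1-\ln2$ and $b_n=n(n-1)c_n^2$, see
Table~\ref{table}; for $D<3$ the $b_n$ follow from Eq.~(\ref{b}). In a cubic lattice at unitarity the sum equals
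$\ln2$, so that
\begin{equation}
\frac{\hbar\omega}{U_\infty}=\ln\frac{\hbar\omega}{E_r}+\gamma-1+\frac43\ln2+o(1).
\label{unitary}
\end{equation}
A harmonic well would give $\pm1$ for this ratio.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{c|cccccc}
$n$ & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
$b_n$ & 0 & 1 & $\pi/2$ & 2 & $3\pi/4$ & $8/3$\\
$c_n^2$ & $\pi/2$ & $1/2$ & $\pi/12$ & $1/6$ & $3\pi/80$ & $4/45$\\
$\ell/a_s$ & 0 & 0.798 & 1.253 & 1.596 & 1.880 & 2.128
\end{tabular}
\end{ruledtabular}
\caption{Positions $\alpha=b_n$ and strengths $c_n^2$ of the resonances in a deep cubic lattice. Odd $n$
contribute only for $\bK\ne0$.\label{table}}
\end{table}

From now on $\hbar=m=\omega=1$. Then $E_r=k^2/2$, and the deep lattice limit is $k\to0$. The letters $C$ and $c$
denote positive constants independent of $k$. A wide Feshbach resonance imposes the contact condition
$\Psi\simeq-\xi(\bR)(1/r-1/a_s)/4\pi$ at small relative distance $r$, where $\bR$ is the center of mass. The
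scattering states are therefore $\Psi=\Psi_{\rm in}+(E-H_0)^{-1}\delta({\bf r})\xi(\bR)$, with $H_0$ the
noninteracting Hamiltonian. As is done for traps \cite{idziaszek}, we write both the resolvent and
$1/4\pi r=\int_0^\infty d\tau\,(4\pi\tau)^{-3/2}e^{-r^2/4\tau}$ as integrals over imaginary time. The contact
condition then becomes $(1/g-\chi)\xi=\Psi_{\rm in}|_{r=0}$, where for $E<0$
\begin{equation}
\chi(E)=\int_0^\infty d\tau\left[(4\pi\tau)^{-3/2}-e^{E\tau}\cK_\tau\right].
\label{chi}
\end{equation}
The kernel $\cK_\tau(\bR,\bR')$ is the square of the single atom heat kernel. Equation~(\ref{chi}) is the
renormalized matrix $\chi$ of Ref.~\cite{buchler}, written without a cut-off. At fixed $\bK$ it acts on functions
in one cell. For $D<3$ the transverse center of mass motion separates and stays in its ground state.

Next we split off the lowest band, in the spirit of Refs.~\cite{cui,wall}. Its pair states enter through
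$\beta_\bq(\bR)=\psi_{\bK/2+\bq}(\bR)\psi_{\bK/2-\bq}(\bR)$, and contribute
$\cK^0_\tau=\int d\bp\,e^{-\tau E_\bK(\bp)}|\beta_\bp\rangle\langle\beta_\bp|$ to $\cK_\tau$. Let $\chi_h$ be
Eq.~(\ref{chi}) with $\cK_\tau-\cK_\tau^0$ in place of $\cK_\tau$. It is defined for all $E$ below the first
excited two-atom threshold $\Delta$, and
$\chi=\chi_h+\int d\bp\,\hat G|\beta_\bp\rangle\langle\beta_\bp|$. The amplitude
$\lambda(\bq',\bq)=\langle\beta_{\bq'}|(1/g-\chi)^{-1}|\beta_\bq\rangle$ thus obeys the single band equation
$\lambda=W+W\hat G\lambda$, with $W=\langle\beta_{\bq'}|(1/g-\chi_h)^{-1}|\beta_\bq\rangle$.

Let $N=\|\beta_0\|^2$, let $\Pi$ project on the complement of $\beta_0$, and let $T$ be the inverse of
$\Pi(1/g-\chi_h)\Pi$ on that complement, with $T\beta_0=0$. Block inversion gives
\begin{align}
W(\bq',\bq)&=u\,\rho(\bq')\rho(\bq)+W'(\bq',\bq),\nonumber\\
W'(\bq',\bq)&=\langle\beta_{\bq'}|T|\beta_\bq\rangle,\nonumber\\
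\rho(\bq)&=\langle\beta_0|1+\chi_hT|\beta_\bq\rangle/N,\label{schur}\\
1/u&=1/gN-\langle\beta_0|\chi_h+\chi_hT\chi_h|\beta_0\rangle/N^2.\nonumber
\end{align}
These quantities are real, because $\xi(\bR)\to\xi(-\bR)^*$ commutes with $\chi_h$ and leaves $\beta_\bq$
invariant. With $\Theta=W'(1-\hat GW')^{-1}$ and $\tilde\rho=\rho+\Theta\hat G\rho$, the solution is
\begin{equation}
\lambda=\Theta(\bq',\bq)+
\frac{\tilde\rho(\bq')\,\tilde\rho(\bq)}{1/u-\langle\rho|\hat G+\hat G\Theta\hat G|\rho\rangle}.
\label{exact}
\end{equation}
This holds at any depth, provided the inverses exist. Since $\hat G\sim1/t$, terms of order $t$ in $\beta_\bq$
change $1/U$ at order one. We therefore need the Bloch waves including their exponentially small part, whereas
the leading behavior of $\chi_h$ will suffice.

{\it Bloch waves}: The lattice is separable, so we consider one direction. The potential is $p(x)^2/2$ with
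$p=\sin(kx)/k$, and $p\ge2x/\pi$ on $[0,a/2]$. We use the standard fact that the two lowest bands shrink to the
oscillator levels $1/2$ and $3/2$ as $k\to0$ \cite{dlmf}. Let $\phi>0$ be the periodic ground state, with energy
$\epsilon_0$, so that $\phi''=\kappa^2\phi$ with $\kappa^2=p^2-2\epsilon_0$. Define
\begin{equation*}
\sigma(x)=\int_0^x\frac{dy}{\phi^2(y)},\quad
(I\eta)(x)=\int_0^x\frac{dy}{\phi^2(y)}\int_0^y\phi^2\eta,
\end{equation*}
as well as $\zeta=I1$ and $\bar\zeta=\int_{-a/2}^{a/2}\phi^2\zeta$.

We first bound these functions on $[0,a/2]$. The logarithmic derivatives $P=-\phi'/\phi$ and
$Q=(\phi\sigma)'/\phi\sigma$ satisfy
\begin{equation*}
-P'=\kappa^2-P^2,\quad Q'=\kappa^2-Q^2,\quad \phi^2\sigma=\frac1{P+Q}.
\end{equation*}
We have $P\ge0$, since $\phi'$ vanishes at both ends and $\phi''$ changes sign once, from negative to positive.
We also have $Q>0$ beyond a fixed $x$, since $\phi(0)\phi\sigma$ converges locally to a growing oscillator
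solution and is convex where $\kappa^2>0$. Now take a unit interval on which $0<\kappa_-\le\kappa\le\kappa_+$.
Comparison with constant coefficients shows that a nonnegative solution $Q$ ends between
$\kappa_-\tanh\kappa_-$ and $\kappa_+\coth\kappa_+$. The same holds for $P$, integrated backwards. Because
$|p'|\le1$, there is a fixed $x_1$ such that $Q=p+O(1)$ on $[x_1,a/2]$ and $P=p+O(1)$ on $[x_1,a/2-1]$. Hence
\begin{equation}
\phi^2\sigma=\frac1{2p}+O(p^{-2}),\qquad x_1\le x\le \frac a2-1,
\label{tail}
\end{equation}
and on the whole half cell
\begin{equation}
\phi\le Ce^{-cx^2},\quad \phi^2\sigma\le\frac C{1+x},\quad 0\le\sigma-2\zeta\le Cx.
\label{bounds}
\end{equation}
The last bound uses $(\sigma-2\zeta)'=2\phi^{-2}\int_x^{a/2}\phi^2\le C$.

It follows that $\phi^2\to w(x)=e^{-x^2}/\sqrt\pi$, that $t_0\equiv1/[4\sigma(a/2)]\le Ce^{-c/k^2}$, and that
$\mu\equiv\int_0^{a/2}\phi^2\sigma=O(L)$. Moreover, $t_0\sigma$ is bounded by $1/4$ and tends to zero at every
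fixed $x$. Equation~(\ref{bounds}) then gives
\begin{equation}
t_0\|\phi^2\sigma^2\|\to0,\quad
t_0\!\int\!\phi^2\sigma^2dx=t_0\!\int\!(\phi^2\sigma)^2d\sigma\to0.
\label{small}
\end{equation}

At energy $\epsilon_0+\epsilon$, the even and odd solutions are $\phi\eta_e$ and $\phi\eta_o$, with
$\eta_e=\sum_l(-2\epsilon I)^l1$ and $\eta_o=\sum_l(-2\epsilon I)^l\sigma$. We have $0\le\zeta\le|\sigma|/2$,
and $|\eta|\le|\sigma|$ implies $|I\eta|\le\mu|\sigma|$. For complex $\epsilon=O(t_0)$, therefore,
\begin{equation*}
\eta_e=1-2\epsilon\zeta+O(t_0^2L|\sigma|),\quad \eta_o=\sigma[1+O(t_0L)].
\end{equation*}
In the same way, $\phi^2\eta_e'=-\epsilon$ and $\phi^2\eta_o'=1$ at $x=a/2$, with relative errors $O(t_0L)$.
We impose the Bloch condition on $\phi(\eta_e+B\eta_o)$ and use the Wronskian
$\phi^2(\eta_e\eta_o'-\eta_e'\eta_o)=1$. This yields
\begin{equation}
\sin^2\frac q2=-\phi^2\eta_e'\eta_o\Big|_{a/2},\qquad
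B=\frac{i\sin q}{2\phi^2\eta_o\eta_o'}\Big|_{a/2}.
\label{floquet}
\end{equation}
By Rouch\'e's theorem, $\epsilon(q)=2t_0(1-\cos q)[1+O(t_0L)]$ in the strip $|{\rm Im}\,q|\le1$. In particular
$t=t_0[1+O(t_0L)]$. Normalizing by $\int\psi_q\psi_{-q}=1$ with the help of Eq.~(\ref{small}), we find
\begin{multline}
\psi_q=\phi\big[1-4t(1-\cos q)(\zeta-\bar\zeta)\\
+2it\sigma\sin q+o(t)(1+|\sigma|)\big].
\label{bloch}
\end{multline}
This remainder, and those derived from it, are analytic in $q$ and uniform in the strip.

The terms of order $t$ in $\phi\psi_q$ are given by the even and odd parts of
$F=\phi^2(2\zeta+\sigma)-2\bar\zeta\phi^2$. By Eq.~(\ref{bounds}), $\phi^2(2\zeta+\sigma)$ converges in norm to
the solution of $f'+2xf=1+{\rm erf}\,x$ with $f(0)=0$. This solution is
\begin{equation}
f(x)=\int_0^\infty\frac{dy}y\left[w(x-y)-e^{-y^2}w(x)\right],
\label{f}
\end{equation}
as follows from $(\partial_x+2x)w(x-y)=2yw(x-y)$. To evaluate $2\bar\zeta$, we split its integral at $|x|=X$.
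The inner part tends to $\int_{-X}^Xf$, which approaches $\ln X+\gamma/2$ for large $X$. By Eqs.~(\ref{tail}) and
(\ref{bounds}), the outer part is $\int_X^{a/2}dx/p=-\ln\tan(kX/2)$, up to $O(1/X)$. Letting first $k\to0$ and
then $X\to\infty$ gives
\begin{equation*}
2\bar\zeta=\ln(2/k)+\gamma/2+o(1)=(L+\ln2)/2+o(1).
\end{equation*}

Let $\Phi_n$ be the center of mass oscillator states, which have mass 2. The function $w(x-y)$ is a coherent
state, with components $\|w\|e^{-y^2/2}y^n/\sqrt{n!}$. By Eq.~(\ref{f}), the components of $f/\|w\|$ are
$\frac12\ln2$ for $n=0$, and
\begin{equation*}
\frac1{\sqrt{n!}}\int_0^\infty dy\,y^{n-1}e^{-y^2/2}=c_n
\end{equation*}
for $n\ge1$. Thus $F=-\frac12L\phi^2+\|w\|\sum_{n\ge1}c_n\Phi_n+o(1)$.

We now multiply two Bloch waves (\ref{bloch}) in each direction. The products of corrections are $o(t)$ in norm
by Eq.~(\ref{small}). We write $v_j(\bq)=4t(1-\cos q_j)$ and
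$e(\bq)=E_\bK(\bq)-E_\bK(0)=\sum_jv_j\cos(K_j/2)+O(t^2L)$, and obtain
\begin{equation}
\beta_\bq=\Big[1+\frac L2e(\bq)\Big]\beta_0-\sqrt\nu\sum_{j=1}^Dv_j(\bq)f_j+o(t),
\label{beta}
\end{equation}
\begin{equation*}
f_j=\cos\frac{K_j}2\!\sum_{n=2,4,\ldots}\!c_n\Phi_{n,j}
+i\sin\frac{K_j}2\!\sum_{n=1,3,\ldots}\!c_n\Phi_{n,j}.
\end{equation*}
Here $\Phi_{n,j}$ has $n$ quanta along $j$ and none in the other directions. The constant
$\nu=\prod_{j=1}^3(\omega_j/2\pi)^{1/2}$, with $\omega_j=1$ for $j\le D$, is the limit of $N$.

{\it Higher bands}: In a harmonic well, Mehler's formula gives
$\cK_\tau^{\rm osc}=\nu\prod_j(1-e^{-2\omega_j\tau})^{-1/2}e^{-\tau\hat n}$, where $\hat n$ counts center of
mass quanta. Thus $\chi^{\rm osc}(E)=\nu\,b(\hat n-E)$ with \cite{busch,idziaszek}
\begin{equation}
b(z)=\int_0^\infty\! d\tau\Big[\prod_{j=1}^3\frac1{\sqrt{2\omega_j\tau}}
-e^{-z\tau}\prod_{j=1}^3\frac1{\sqrt{1-e^{-2\omega_j\tau}}}\Big].
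\label{b}
\end{equation}
The lowest level produces a pole $-1/z$, past which $b$ is continued analytically. The eigenvalues of
$\chi_h^{\rm osc}(0)/\nu$ are $b_n=b(n)$ for $n\ge1$ and $b_0=\lim_{z\to0}[b(z)+1/z]$. An isotropic well has
$b(z)=\sqrt\pi\,\Gamma(\frac z2)/\Gamma(\frac{z-1}2)$, which gives the values quoted below Eq.~(\ref{main}).

To compare the lattice with the well, we extend functions on the cell by zero. The Feynman--Kac formula reads,
for $D=3$,
\begin{equation*}
\cK_\tau(\bR,\bR')=\frac{e^{6\epsilon_0\tau}}{(4\pi\tau)^{3/2}}\,
\frac{e^{-|\bR-\bR'|^2/\tau}}{(\pi\tau)^{3/2}}\,A^2 ,
\end{equation*}
where $A\le1$ is the average of $\exp(-\int\cV)$ over Brownian bridges from $\bR$ to $\bR'$. A harmonic direction
contributes instead a scalar factor $(4\pi\tau)^{-1/2}[1+O(\tau)]$, the same as in $\cK_\tau^{\rm osc}$. Three
estimates follow, all uniform in $\bK$.

First, $\cK_\tau\to\cK_\tau^{\rm osc}$ in operator norm at fixed $\tau$. For bounded $\bR$, the difference of the
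kernels tends to zero in $L^1(d\bR')$ by dominated convergence. For large $\bR$ in the cell, both kernels are
uniformly small in $L^1(d\bR')$, because $\cV\ge2R^2/\pi^2$ and $\sqrt{\cV}$ has a bounded gradient. The Schur
test gives the claim. Equation~(\ref{beta}) also gives $\cK_\tau^0\to\nu|\Phi_0\rangle\langle\Phi_0|$.

Second, the same gradient bound yields $1-A^2\le C\tau[\cV(\bR')+|\bR-\bR'|^2+\tau]$. For $\tau\le1$ we thus have
$(4\pi\tau)^{3/2}\|\cK_\tau\|\le1+C\tau$ and
\begin{equation*}
\|(4\pi\tau)^{3/2}\cK_\tau\xi-\xi\|\le C\tau\|\xi\|_*,
\end{equation*}
with $\|\xi\|_*=\|\nabla^2\xi\|+\|(1+\cV)\xi\|$.

Third, the spectral decomposition gives $0\le\cK_\tau-\cK^0_\tau\le e^{-\Delta(\tau-1)}\cK_1$ for $\tau\ge1$,
and $\Delta$ has a positive limit.

Consider any sequence $k\to0$ along which $E$ converges to a value below that limit. The estimates have two
consequences.

(i) If $\xi_k\to\xi$ and $\|\xi_k\|_*$ is bounded, then $\chi_h\xi_k\to\chi_h^{\rm osc}\xi$, by dominated
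convergence in $\tau$. This applies to oscillator states cut off smoothly inside the cell. It also applies to
$\beta_0$, since $|\psi_q|\le Ce^{-cx^2}$ and the Schr\"odinger equation extends this bound to $\psi_q'$ and
$\psi_q''$.

(ii) We have $\chi_h\ge-C$, and any bounded sequence $\xi_k$ with $\langle\xi_k|\chi_h|\xi_k\rangle\le C$ has a
convergent subsequence. Indeed, for every $\tau_0<1/2$,
\begin{equation*}
\chi_h\ge-C+\int_{\tau_0}^1d\tau\left[(4\pi\tau)^{-3/2}-e^{E\tau}\cK_\tau\right].
\end{equation*}
The integral converges in norm to a function of $\hat n$ that is bounded below by $-C$ and exceeds
$c/\sqrt{\tau_0}$ for large $n$. The weight of $\xi_k$ at these $n$ is eventually below $C\sqrt{\tau_0}$, which
is arbitrarily small.

These properties control $T$. Let $E\to0$ and $\alpha\ne b_n$ for all $n\ge1$. Suppose that
$\Pi(1/g-\chi_h)\xi_k=h_k\to h$, with $\xi_k=\Pi\xi_k$ bounded. By (ii), a subsequence converges to some
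$\xi\perp\Phi_0$. Testing the equation with oscillator states and using (i) shows that
$\nu(\alpha-b_{\hat n})\xi=h$. For $h=0$ this forces $\xi=0$, which is impossible if $\|\xi_k\|=1$. Hence $T$
exists and is uniformly bounded for small $k$. The same argument then gives
$Th\to[\nu(\alpha-b_{\hat n})]^{-1}h$ for every $h\perp\Phi_0$. At $\bK=0$ we may restrict to functions that are
even in every coordinate, and only the $b_n$ with even $n$ have to be excluded.

By (i), $\Pi\chi_h\beta_0\to0$. Inserting Eq.~(\ref{beta}) into Eq.~(\ref{schur}), we arrive at the interaction
within the lowest band,
\begin{align}
1/u&=\alpha-b_0+o(1),\nonumber\\
\rho(\bq)&=1+\tfrac12Le(\bq)+o(t),\label{W}\\
W'(\bq',\bq)&=\textstyle\sum_jS_j\,v_j(\bq')v_j(\bq)+o(t^2).\nonumber
\end{align}
Here $S_j=S_e\cos^2(K_j/2)+S_o\sin^2(K_j/2)$, and
\begin{equation}
S_e=\sum_{n=2,4,\ldots}\frac{c_n^2}{\alpha-b_n},\qquad
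S_o=\sum_{n=1,3,\ldots}\frac{c_n^2}{\alpha-b_n}.
\end{equation}

{\it Bound states}: A bound state occurs when $1/g$ is an eigenvalue of $\chi(E)$. For fixed $E\ne0$ below the
limit of $\Delta$, the operator $\chi-\chi_h$ converges in norm to $\nu|\Phi_0\rangle\langle\Phi_0|/E$. By (i),
every eigenvalue $\nu b(n-E)$ of the well is approached by eigenvalues of $\chi(E)$, and by (ii) there are no
other limits. The eigenvalues are continuous and decreasing in $E$. Each root of $b(n-E)=\alpha$ in this range is
therefore the limit of an exact bound state, in agreement with the numerical observation of Ref.~\cite{buchler}.
For a cubic lattice and $\alpha\ne0$, the doubly occupied site has the limiting energy $U_b$ of Busch
{\it et al.} \cite{busch},
\begin{equation}
b(-U_b)=\alpha,\qquad |U_b|<1.
\label{Ub}
\end{equation}

{\it Scattering amplitude}: We begin at threshold, with $\bK=0$. The functions $\rho-1$ and $W'$ are even in each
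momentum argument and vanish when it is zero. They are thus quadratic at small momenta, which cancels the
singularity of $\hat G$. Since $q^2G\to0$ for $D=1,2,3$, Eqs.~(\ref{match}) and (\ref{exact}) give the exact
relation
\begin{equation}
\frac1U=\frac1u+\int d\bp\,\frac{\rho^2-1}{e}
-\Big\langle\frac\rho e\Big|\Theta\Big|\frac\rho e\Big\rangle,
\label{Uexact}
\end{equation}
from which all terms of order $1/t$ have dropped out. By analyticity, the remainders in Eq.~(\ref{W}) are
$o(1)e(\bq)$ for $\rho$ and $o(1)e(\bq')e(\bq)$ for $W'$. Each further factor $\hat GW'$ in $\Theta$ costs a
power of $t$. The integral in Eq.~(\ref{Uexact}) is therefore $L+o(1)$. By symmetry $\int d\bp\,v_j/e\to1/D$, so
the matrix element of $\Theta$ tends to $S_e/D$. This proves Eq.~(\ref{main}).

The convergence is uniform on every closed set of $\alpha$ that is bounded above and avoids the poles. The
argument for $T$ allows $\alpha$ to converge along the sequence, and for $\alpha\to-\infty$ property (ii) gives
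$\|T\|\le C/|\alpha|$. In the cubic lattice, Eq.~(\ref{main}) thus covers the entire attractive side, from
$|U|\ll t$ to unitarity.

The two terms missed by a harmonic well have a simple origin. The logarithm is the correlated hopping
\cite{werner} produced by the overlap of neighboring orbitals under the barrier, Eq.~(\ref{tail}). The poles are
the lattice induced resonances \cite{resonances}. An atom that tunnels into an occupied well arrives off center,
and so it couples to excited center of mass states with amplitudes $\propto tc_n$. These couplings are of the
same order as the hopping, however harmonic the well becomes. At fixed $\alpha$ we find $U\sim\hbar\omega/L$,
while $U_b/\hbar\omega$ is constant. The mismatch between scattering and bound states found in
Refs.~\cite{buchler,adlong} therefore persists in deep lattices.

We now turn to arbitrary collisions in the cubic lattice, $E=E_\bK(\bq)=E_\bK(\bq')$, with
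$|K_j|\le K_{\max}<\pi$ and fixed $\alpha\ne b_n$ for all $n\ge1$. The function $E_\bK/t$ converges to the
nearest neighbor dispersion, whose critical points are nondegenerate. If $\hat G$ is written as a time integral,
stationary phase gives an integrable decay with the power $-3/2$. Hence $|\int d\bp\,\hat Gh|\le C\sup|h|/t$ for
every periodic $h$ analytic in the strip, and $tG$ converges uniformly to its nearest neighbor value. That value
never vanishes, since it has an imaginary part inside the band and a definite sign at the edges. Thus
$|G|\ge c/t$, and $\Theta=W'+O(t^3)$.

Write $\rho(\bp)=\rho_E-\frac12L[E-E_\bK(\bp)]+o(t)$, where $\rho_E=1+O(tL)$ is constant, and let
$\bar v_j=\int d\bp\,\hat Gv_j$. The ingredients of Eq.~(\ref{exact}) become
\begin{align*}
\tilde\rho(\bq)/\rho_E&=1+\textstyle\sum_jS_jv_j(\bq)\bar v_j+o(t),\\
\langle\rho|\hat G+\hat G\Theta\hat G|\rho\rangle/\rho_E^2&=G-L+\textstyle\sum_jS_j\bar v_j^2+o(1).
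\end{align*}
Expanding in $1/G$, we obtain
\begin{multline}
\lambda(\bq',\bq)=-\frac1G-\frac{\alpha-b_0+L}{G^2}\\
+\sum_{j=1}^3S_j\,z_j(\bq')z_j(\bq)+o(t^2),
\label{full}
\end{multline}
with $z_j=v_j-\bar v_j/G=O(t)$. The first term describes hard-core atoms, and the second has the form produced by
an on-site interaction. The third is also of order $t^2$, but depends on the directions of $\bq$ and $\bq'$. No
on-site interaction can produce this dependence.

{\it Effective Hamiltonian}: One additional term repairs the single band model. Let
$A^\dag_{i\delta}=c^\dag_{i\uparrow}c^\dag_{i+\delta\downarrow}+c^\dag_{i+\delta\uparrow}c^\dag_{i\downarrow}$
create a singlet on a bond, where $\delta$ runs over the six unit vectors. We set
\begin{align}
H_{\rm eff}&=H_{U_b}+t^2\sum_{i,\delta,\delta'}\Big(M_{\delta\delta'}+\frac1{U_b}\Big)
A^\dag_{i\delta}A_{i\delta'},\label{Heff}\\
M_{\delta\delta'}&=-(\alpha-b_0+L)+\sum_{n\ge1}\frac{(\delta\cdot\delta')^n\,c_n^2}{\alpha-b_n}.\nonumber
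\end{align}
This Hamiltonian is Hermitian and independent of energy. Its bound pair has the energy $U_b+O(t)$, which agrees
with the exact one up to $o(\hbar\omega)$.

To find its scattering amplitude, note that $A_{i\delta}$ has the form factor
$2e^{i\bK\cdot\delta/2}\cos(\bq\cdot\delta)$. We repeat the expansion above with $u=U_b$, $\rho=1$, and the bond
term as $W'$. The result is $-1/G-1/(U_bG^2)$ plus the bond term with $4t\cos q_j$ replaced by $-z_j$. The series
in $M$ then gives the last term of Eq.~(\ref{full}). For the part independent of $\delta$ and $\delta'$ we use
$\int d\bp\,(E-E_\bK)\hat G=1$, which implies $\sum_jz_j\cos(K_j/2)=1/G+O(t^2L)$. This part thus contributes
$(1/U_b-\alpha+b_0-L)/G^2$. The total equals Eq.~(\ref{full}), so $H_{\rm eff}$ reproduces the exact amplitude up
to $o(t^2)$.

Eliminating double occupancy from Eq.~(\ref{Heff}) at second order in $t$ cancels the term $1/U_b$. The diagonal
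of $M$ then gives the superexchange $J({\bf S}_i\cdot{\bf S}_j-n_in_j/4)$. In physical units,
\begin{equation}
J=\frac{4t^2}{\hbar\omega}\Big[\alpha-b_0+L+\sum_{n\ge1}\frac{c_n^2}{b_n-\alpha}\Big],
\label{J}
\end{equation}
which differs from both $4t^2/U$ and $4t^2/U_b$. The bracket increases with $\alpha$. It has exactly one zero for
$a_s<0$, and one between any two consecutive resonances for $a_s>0$. Such sign changes were found numerically in
Refs.~\cite{kestner,mathy}.

Finally, the constants can be tested against an exactly solvable case. For impenetrable atoms in strictly one
dimension, $\alpha=0$ and $b(z)=-\int_0^\infty d\tau\,e^{-z\tau}(1-e^{-2\tau})^{-1/2}$. This gives $b_0=-\ln2$
and $b_n=-nc_n^2$, so that $M_{\delta,-\delta}=-(L+2\ln2)$. Independently, Eq.~(\ref{floquet}) carried one order
further gives the second neighbor hopping
\begin{equation*}
t_2\simeq-2t^2(\bar\zeta+\mu)\simeq-t^2(L+2\ln2),
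\end{equation*}
where we used $2(\mu-\bar\zeta)\to\sqrt\pi\int_0^\infty e^{y^2}{\rm erfc}^2y\,dy=\ln2$. The amplitude for one atom
to hop across the other is then $-t_2+2t^2M_{\delta,-\delta}=+t_2$. This is exactly the sign reversal required by
the mapping to free fermions \cite{girardeau}.

Our results concern two atoms and are asymptotic. They exclude the resonance positions themselves, which for
$\bK\ne0$ include unitarity. We have not bounded the rate of convergence, and we expect anharmonic corrections of
relative order $E_r/\hbar\omega$, up to logarithms. Equation~(\ref{Uexact}) contains these corrections and can be
evaluated at any depth without subtracting large numbers. In such a comparison, $G$ must be computed with the full
dispersion: dropping $t_2$ changes $\hbar\omega/U$ by an amount of order $L$.

\end{document}
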